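\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{An elementary approach to bounding derivatives of the solution of the
variance-gamma Stein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\"obler, Gaunt and Vollmer obtained general iterative bounds for solutions of
Stein equations, and used them to bound every derivative of the solution of the
variance-gamma Stein equation. We give short, self-contained proofs of both
results. The general bounds follow from a single sum over paths. The
variance-gamma bounds follow on splitting the equation into two first order
equations, and require neither Bessel function inequalities nor combinatorics.
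Our estimates are also stronger. The bound on the $(n+1)$-th derivative involves
only the $n$-th derivative of the test function, and it has the optimal order
$(r+n)^{-1}$, where $r$ is the shape parameter, uniformly in the skewness. This
answers a question raised in their paper.
\end{abstract}

\noindent\textbf{AMS 2010 Subject Classification:} 60F05; 62E17

\section{Introduction}

In Stein's method \cite{stein72,stein86}, a random variable $W$ is compared with
a target $Z$ by solving $Lf=h-\E h(Z)$, for a suitable operator $L$, and then
estimating $\E Lf(W)$. The second task requires bounds on the derivatives of
$f$. This paper concerns the bounds of D\"obler, Gaunt and Vollmer \cite{dgv}.

\subsection{The variance-gamma Stein equation}

Let $r>0$, $\theta\in\R$ and $\sigma>0$, and put
$\rho=\sqrt{\theta^2+\sigma^2}$ and $\gamma=|\theta|/\rho<1$. The variance-gamma
distribution $\mathrm{VG}(r,\theta,\sigma,0)$ is the law of
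\begin{equation}\label{diff}
Z=(\rho+\theta)G_1-(\rho-\theta)G_2,
\end{equation}
where $G_1$ and $G_2$ are independent gamma random variables with shape $r/2$
and scale $1$ (see \cite[Chapter 4]{kkp}). In particular, $\E Z=r\theta$. The
Stein equation, due to \cite{gaunt14}, is
\begin{equation}\label{stein}
L_rf(x):=\sigma^2xf''(x)+(\sigma^2r+2\theta x)f'(x)+(r\theta-x)f(x)=\tilde h(x),
\end{equation}
where $\tilde h=h-\E h(Z)$. As in \cite[Remark 2.2]{dgv}, the solution of
interest is the one for which $f$ and $f'$ are bounded.

\subsection{Existing estimates and the present approach}

The main results of \cite{dgv} are three general lemmas, which turn low order
bounds into bounds of every order, and the resulting estimates for
\eqref{stein}. The latter are proved in two stages. First, $f$ is written in
terms of modified Bessel functions, and $\|f\|$ and $\|f'\|$ are bounded using
four inequalities drawn from a separate study of such functions \cite{gaunt16}.
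Second, a combinatorial induction gives the higher derivatives. For
$\theta\neq0$ the constants grow exponentially in $r$, and the problem of
attaining the rate $(r+n)^{-1}$, which was known for $\theta=0$, is left open in
\cite[Section 3.2.4]{dgv}.

Later work on \eqref{stein} takes these estimates as input and adds further
Bessel function inequalities \cite{gaunt22,gaunt25}. The semigroup method of
\cite{ah,biv} gives simple bounds for smooth test functions, but for a
different, non-local, Stein equation. The recent general theory of \cite{rs} is
restricted to first order equations.

Our starting point is the following factorisation. If $\tau$ is the Stein kernel
of $Z$, then
\[
L_rf=\tau\varphi'-(x-r\theta)\varphi,\qquad\text{where}\quad
\varphi=f+\frac{\sigma^2x}{\tau}f'.
\]
Thus $\varphi$ solves a classical first order Stein equation. The second
relation makes $f(x)$ an average of $\varphi$ between $0$ and $x$, which bounds
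$f$. One integration by parts then suffices to bound $f'$. For higher
derivatives, we show that the right-hand side of the $n$ times differentiated
equation is bounded by $2\|h^{(n)}\|$, so that there is no recursion to solve.

Several ingredients come from earlier work. The factorisation is an instance of
reduction of order, which was applied to another second order Stein equation in
\cite{prr}. The estimates for $\varphi$ are standard
\cite{stein86,schoutens,dobler}, although we include their proofs. The
differentiated equation is from \cite{dgv}, as is the idea, used there for the
normal and gamma distributions, of bounding its right-hand side by
$2\|h^{(n)}\|$. Inequality \eqref{gbound} is the counterpart of the semigroup
bounds of \cite{ah,biv}.

\subsection{Plan of the paper}

Section 2 proves the general lemmas of \cite{dgv}. The variance-gamma estimates
are stated in Section 3.1 and proved in Section 3.2. Appendix A compares our
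constants and our solution formula with those of \cite{dgv}. We do not revisit
the other examples in that paper, or its discussion of Poisson equations.
References to \cite{dgv} are to the arXiv text.

\section{The iteration as a sum over paths}

Throughout, $\|\cdot\|$ is the essential supremum norm, and $h\in C_b^n(\R)$
means that $h,\dots,h^{(n-1)}$ are bounded and Lipschitz. Empty products equal
$1$.

In the setting of \cite[Assumption 2.1]{dgv}, there are Stein operators $L_k$
and differential operators $T_k$ with $(L_kg)'=L_{k+1}g'-T_kg$. Starting from a
centred test function $h_0=h$ with solution $f$, one sets
$h_{k+1}=h_k'+T_kf^{(k)}$. It is assumed that $h_k$ is centred and that
$f^{(k)}$ is the distinguished solution of $L_kg=h_k$, so that the low order
bounds for $L_k$ apply to the pair $(f^{(k)},h_k)$. If
$T_kg=\alpha_{k+1}g+\beta_{k+1}g'$, then, by induction,
\begin{equation}\label{hk}
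h_k=h^{(k)}+(\alpha_1+\dots+\alpha_k)f^{(k-1)}+(\beta_1+\dots+\beta_k)f^{(k)}.
\end{equation}
The bounds of \cite{dgv} all follow from \eqref{hk} and this familiar form of
the discrete Gronwall inequality.

\begin{lemma}\label{paths}
If non-negative numbers satisfy $x_i\le y_i+\sum_{j<i}\omega_{ij}x_j$ for
$0\le i\le n$, then
\[
x_n\le\sum_{l\ge0}\ \sum_{n=i_0>i_1>\dots>i_l\ge0}
\omega_{i_0i_1}\cdots\omega_{i_{l-1}i_l}\,y_{i_l}.
\]
\end{lemma}

\begin{proof}
The matrix $\Omega=(\omega_{ij})$ is non-negative and strictly lower triangular,
so $\Omega^{n+1}=0$. Substituting $x\le y+\Omega x$ into itself gives
$x\le(I+\Omega+\dots+\Omega^n)y$.
\end{proof}

\begin{lemma}[{\cite[Lemma 2.5]{dgv}}]\label{two}
Let $n\geq1$, $a_k=|\alpha_1+\dots+\alpha_k|$ and
$b_k=|\beta_1+\dots+\beta_k|$. Suppose that $\|f\|\le C_0\|h\|$ and
$\|f^{(k+1)}\|\le D_k\|h_k\|$ for $0\le k\le n$. Define
\[
A_j=\sum_M\ \prod_{i\in M\setminus\{n-j\}}
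D_i\big(b_i1_{\{i-1\in M\}}+a_i1_{\{i-1\notin M\}}\big),
\]
where $M$ runs over the subsets of $\{n-j,\dots,n\}$ that contain both endpoints
and omit no two consecutive integers. Then
\begin{equation}\label{twobound}
\|f^{(n+1)}\|\le\sum_{j=0}^nD_{n-j}A_j\|h^{(n-j)}\|+a_1C_0D_1A_{n-1}\|h\|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hk}, Lemma \ref{paths} applies to $x_k=\|f^{(k+1)}\|$ with
\[
\omega_{k,k-1}=D_kb_k,\qquad \omega_{k,k-2}=D_ka_k,\qquad
y_k=D_k\|h^{(k)}\|+1_{\{k=1\}}a_1C_0D_1\|h\|,
\]
and all other weights zero. A path from $n$ down to $n-j$ with steps of length
$1$ or $2$ is determined by the set $M$ that it visits, and its weight is the
product in $A_j$.
\end{proof}

In \cite{dgv}, the terms of $A_j$ are grouped according to $l=|M|$, and $A_j$ is
written as $\sum_{l\in I_j}A^{(n)}_{j,l}$.

\begin{lemma}[{\cite[Lemmas 2.3 and 2.4]{dgv}}]\label{one}
Let $T_kg=\alpha_{k+1}g^{(\epsilon)}$ with $\epsilon\in\{0,1\}$, and let
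$a_k=|\alpha_1+\dots+\alpha_k|$. Suppose that
$\|f^{(k+d)}\|\le E_k\|h_k^{(e)}\|$ for $0\le k\le n$, where $d,e\geq0$ and
$\delta=d+1-e-\epsilon\in\{1,2\}$. Then
\[
\|f^{(n+d)}\|\le\sum_kE_k\|h^{(k+e)}\|\prod_{i>k}E_ia_i
+1_{\{\delta=2,\ n\text{ odd}\}}\|f^{(d-1)}\|\prod_iE_ia_i,
\]
where $i$ and $k$ run over the non-negative terms of
$n,n-\delta,n-2\delta,\dots$.
\end{lemma}

\begin{proof}
By \eqref{hk}, the numbers $x_k=\|f^{(k+d)}\|$ satisfy
$x_k\le E_k\|h^{(k+e)}\|+E_ka_kx_{k-\delta}$. The last term is absent for $k=0$,
and we include it in $y_1$ when $k=1$ and $\delta=2$. Now apply Lemma
\ref{paths}, in which only one path leads to each $k$.
\end{proof}

The five cases treated in those two lemmas are, in order,
$(\epsilon,d,e)=(0,0,0)$, $(0,1,0)$, $(0,1,1)$, $(1,1,0)$ and $(1,2,0)$. The
constant called $a_k$ there is our $a_{k+1}$.

\section{Bounds for the variance-gamma Stein equation}

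\subsection{Statement of the estimates}

\noindent\emph{Notation.} Let $\mathcal F$ be the class of bounded Lipschitz
functions on $\R$ that have a locally absolutely continuous derivative on
$\R\setminus\{0\}$. Differential equations are understood to hold almost
everywhere. We write $c_r=\sqrt\pi\,\Gamma(\frac r2)/\Gamma(\frac{r+1}2)$ and
$\tilde h^{(0)}=\tilde h$.

\begin{theorem}\label{main}
Let $r>0$, $\theta\in\R$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] If $h$ is bounded and measurable, then \eqref{stein} has a unique
solution $f\in\mathcal F$, and
\[
\|f\|\le\frac{c_r}{2\rho}\|\tilde h\|,\qquad
\|f'\|\le\frac{2(1+\gamma)}{\sigma^2r}\|\tilde h\|.
\]
\item[(ii)] If $h\in C_b^n(\R)$, $n\ge1$, then $f^{(n)}\in\mathcal F$ and
\begin{equation}\label{iter}
L_{r+n}f^{(n)}=h_n:=h^{(n)}+n\big(f^{(n-1)}-\theta f^{(n)}\big).
\end{equation}
The function $h_n$ is centred with respect to $\mathrm{VG}(r+n,\theta,\sigma,0)$.
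\item[(iii)] If $h\in C_b^n(\R)$, $n\ge1$, then
\[
\|f^{(n-1)}\|\le\frac{\|h^{(n)}\|}{n},\quad
\|f^{(n)}\|\le\frac{c_{r+n}}{\rho}\|h^{(n)}\|,\quad
\|f^{(n+1)}\|\le\frac{4(1+\gamma)}{\sigma^2(r+n)}\|h^{(n)}\|.
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) verify the assumption of Section 2 for this equation. The
theorem contains the estimates of \cite[Section 3.1.7]{dgv}, as follows.

\begin{enumerate}
\item For general $\theta$, those estimates are expressed through
\[
B(r)=\frac2r+\begin{cases}
c_r(1+\theta^2/\sigma^2)^{r/2},& r\ge2,\\
6\Gamma(\frac r2)(1-\gamma)^{-r/2},&0<r<2.\end{cases}
\]
They are $\|f\|\le B(r)\|\tilde h\|/\rho$, $\|f'\|\le B(r)\|\tilde h\|/\sigma^2$,
and inequality \eqref{twobound} for $\tilde h$, with $a_k=k$, $b_k=k|\theta|$,
$C_0=B(r)/\rho$ and $D_k=B(r+k)/\sigma^2$. We check in Appendix A.1 that
\begin{equation}\label{compare}
c_r\le B(r)\quad\text{and}\quad 4(1+\gamma)/r\le B(r)\qquad\text{for all }r>0.
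\end{equation}
Hence (i) implies the first two estimates. Part (iii) gives
$\|f^{(n+1)}\|\le D_n\|h^{(n)}\|$, and this is just the term $j=0$ of
\eqref{twobound}. All the other terms can therefore be deleted.

\item For $\theta=0$, parts (i) and (ii) allow us to apply Lemma \ref{one} with
$(\epsilon,d,e)=(0,1,0)$, $a_k=k$ and $E_k=2/(\sigma^2(r+k))$. This gives
\begin{align}
\|f^{(n+1)}\|&\le\sum_{\substack{0\le k\le n\\ n-k\text{ even}}}
\frac{n!!}{k!!}\,
\frac{(2/\sigma^2)^{(n-k)/2+1}}{(r+k)(r+k+2)\cdots(r+n)}\|\tilde h^{(k)}\|
\nonumber\\
&\quad+1_{\{n\text{ odd}\}}
\frac{n!!\,(2/\sigma^2)^{(n+1)/2}}{(r+1)(r+3)\cdots(r+n)}\,
\frac{c_r}{2\sigma}\|\tilde h\|.\label{sym}
\end{align}
This is the bound of \cite{dgv}, with the smaller constant $c_r/2$ in place of
$1/r+\sqrt\pi\,c_r/2$. A few misprints in \cite{dgv} that affect these
comparisons are recorded in Appendix A.3.
\end{enumerate}

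\subsection{Proofs and comments}

If $f$ solves \eqref{stein} with parameters $(r,\theta/\sigma,1)$ and test
function $h(\sigma\,\cdot)$, then $\sigma^{-1}f(\cdot/\sigma)$ solves it with
parameters $(r,\theta,\sigma)$ and test function $h$. Theorem \ref{main} is
compatible with this scaling, so we take $\sigma=1$. Then
$(\rho+\theta)(\rho-\theta)=1$. We also assume that $h=\tilde h$, and write $p$
and $F$ for the density and distribution function of $Z$.

\subsubsection{The homogeneous equation}

For $x\ne0$, let
\[
u(x)=\int_\rho^\infty e^{-\theta x-t|x|}(t^2-\rho^2)^{r/2-1}\dd t,\qquad
m(x)=\frac{e^{2\theta x}}{\Gamma(r/2)^2}\Big(\frac{|x|}{2\rho}\Big)^{r-1}.
\]

\begin{lemma}\label{hom}
We have $p=mu$, $xu'<0$ and $L_ru=0$. With $\kappa=r/(1+\gamma)$, the function
$|x|^\kappa|u'(x)|$ is non-increasing in $|x|$ on each half-line.
\end{lemma}

\begin{proof}
On replacing $(x,\theta)$ by $(-x,-\theta)$, we may assume that $x>0$. By
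\eqref{diff},
\[
p(x)=\frac1{\Gamma(r/2)^2}\int_0^\infty\big(y(x+y)\big)^{r/2-1}
e^{-(\rho-\theta)(x+y)-(\rho+\theta)y}\dd y,
\]
and the substitution $y=x(t-\rho)/(2\rho)$ gives $p=mu$.

For $t>\rho$, put $\lambda=t+\theta>0$, $q=t^2-\rho^2$ and
$\mathrm d\mu=e^{-\lambda x}q^{r/2-1}\dd t$. Then
$u^{(j)}(x)=\int(-\lambda)^j\dd\mu$, so $u'<0$. If $\psi$ is smooth, bounded and
non-decreasing, then integrating the $t$-derivative of
$\psi q^{r/2}e^{-\lambda x}$ gives
\begin{equation}\label{ibp}
x\int\psi q\dd\mu=r\int t\psi\dd\mu+\int\psi'q\dd\mu.
\end{equation}
Since $L_re^{-\lambda x}=(xq-rt)e^{-\lambda x}$, the choice $\psi=1$ shows that
$L_ru=0$.

Next choose $\psi=(t+\theta)/(t+|\theta|)$, which is non-decreasing. From
$q\le t^2-\theta^2$ we get $\psi q\le\lambda^2$, and from $t>\rho$ we get
$t\psi\ge\lambda/(1+\gamma)$. So \eqref{ibp} yields $xu''\ge\kappa|u'|$, that
is, $(x^\kappa|u'|)'\le0$.
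\end{proof}

Put $w=-xmu'>0$. Because $(xm)'=(r+2\theta x)m$ and $L_ru=0$, on
$\R\setminus\{0\}$ we have
\begin{equation}\label{lagrange}
p\,L_rf=\big(xm(uf'-u'f)\big)'=(xpf'+wf)'.
\end{equation}
Both $xp$ and $w$ tend to $0$ at $\pm\infty$, since $u$ and $u'$ are
$O(e^{-\theta x-\rho|x|})$ there. Taking $f=1$ gives $w'=(r\theta-x)p$. As
$\E Z=r\theta$, it follows that
\begin{equation}\label{w}
w(x)=\E[(Z-r\theta)1_{\{Z>x\}}]=\E[(r\theta-Z)1_{\{Z\le x\}}].
\end{equation}
Thus $w$ extends to a positive continuous function on $\R$, and $w/p$ is the
Stein kernel. Also $xp(x)\to0$ as $x\to0$, because $p$ is integrable and
$|x|^ru(x)\le r\big|\int_0^x|t|^{r-1}u(t)\dd t\big|$.

\begin{lemma}\label{unique}
If $f\in\mathcal F$ and $L_rf$ is bounded, then $\E L_rf(Z)=0$. If moreover
$L_rf=0$, then $f=0$.
\end{lemma}

\begin{proof}
The function $xpf'+wf$ is continuous at $0$ and vanishes at $\pm\infty$, so the
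first claim follows from \eqref{lagrange}. If $L_rf=0$, this function is
identically zero, so $f$ is a multiple of $u$ on each half-line. By Lemma
\ref{hom}, $u'$ is unbounded on each side of $0$. Hence both multiples are zero.
\end{proof}

\subsubsection{The solution and its first derivative}

\noindent\emph{Proof of Theorem \ref{main}(i).} Uniqueness follows from Lemma
\ref{unique}. Define
\[
\varphi(x)=\frac{\E[h(Z)1_{\{Z\le x\}}]}{w(x)},\qquad
R(x)=h(x)+(x-r\theta)\varphi(x).
\]
Then $\varphi'=pR/w$. Since $h$ is centred,
$|\varphi|\le\|h\|\min(F,1-F)/w$. By \eqref{w},
\begin{equation}\label{cond}
\frac{w(x)}{1-F(x)}=\E[Z-r\theta\mid Z>x],\qquad
\frac{w(x)}{F(x)}=\E[r\theta-Z\mid Z\le x].
\end{equation}
These quantities are at least $x-r\theta$ and $r\theta-x$ respectively, so
\begin{equation}\label{R}
\|R\|\le2\|h\|.
\end{equation}
The first quantity in \eqref{cond} increases with $x$ and the second decreases.
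At the median $x_*$ of $Z$, both equal
$2w(x_*)=\E[(Z-r\theta)\operatorname{sgn}(Z-x_*)]=\E|Z-x_*|$. Hence
$\|\varphi\|\le\|h\|/\E|Z-x_*|$.

Let $Z^*$ be obtained by interchanging $G_1$ and $G_2$ in \eqref{diff}. It has
the same law as $Z$, so
\[
\E|Z-x_*|\ge\tfrac12\E|Z-Z^*|=\rho\,\E|G_1-G_2|=2\rho/c_r.
\]
For the last equality, note that $G_1-G_2$ and $\sqrt{2G_1}\,N$, with $N$ an
independent standard normal, both have characteristic function
$(1+\xi^2)^{-r/2}$. Therefore
\begin{equation}\label{phi}
\|\varphi\|\le\frac{c_r}{2\rho}\|h\|.
\end{equation}

Now set $f(0)=\varphi(0)$ and, for $x\ne0$,
\begin{equation}\label{sol}
f=\varphi+u\Lambda,\qquad \Lambda(x)=\int_0^x\frac{R(t)}{t\,u'(t)}\dd t.
\end{equation}
By Lemma \ref{hom}, $|u'(x)/u'(t)|\le(t/x)^\kappa$ for $t$ between $0$ and $x$.
So the integral converges and $|u'\Lambda|\le\|R\|/\kappa$. Since
$\varphi'=pR/w=-u\Lambda'$, we have $f'=u'\Lambda$. By \eqref{R},
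\[
\|f'\|\le\frac{2\|h\|}{\kappa}=\frac{2(1+\gamma)}r\|h\|.
\]
Integrating $\Lambda=-\int_0^x\varphi'/u$ by parts gives, for $\pm x>0$,
\[
f(x)=u(x)\bigg(\frac{\varphi(0)}{u(0\pm)}+\int_0^x\varphi(t)\,(1/u)'(t)\dd t\bigg),
\]
with the convention $1/\infty=0$. As $1/u$ increases away from the origin, the
right-hand side is a weighted average of $\varphi$ between $0$ and $x$. Thus $f$
is continuous at $0$ and $\|f\|\le\|\varphi\|$, which with \eqref{phi} is the
required bound. Finally, $f\in\mathcal F$ and
\[
L_rf=xu'\Lambda'+\Lambda\,L_ru+(r\theta-x)\varphi=R-(x-r\theta)\varphi=h.
\tag*{$\square$}
\]

\subsubsection{Higher order derivatives}

Suppose that $v$ is bounded and locally absolutely continuous on
$\R\setminus\{0\}$, and that $xv'+cv=\eta$, with $c>0$ and $\eta$ locally
bounded. Integrating the $t$-derivative of $t^cv(tx)$ gives
\begin{equation}\label{euler}
v(x)=\int_0^1t^{c-1}\eta(tx)\dd t.
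\end{equation}

\noindent\emph{Proof of Theorem \ref{main}(ii).} Let $n=1$ and $v=f'$. Equation
\eqref{stein} reads
\[
xv'+rv=\eta:=h+(x-r\theta)f-2\theta xv.
\]
So $(xv)'=\eta-(r-1)v$ is locally bounded, and $xv$ is locally Lipschitz on
$\R$. The same is then true of $\eta$ and, by \eqref{euler}, of $v$. Moreover,
$v'=(\eta-rv)/x$ is bounded for $|x|\ge1$ and locally Lipschitz away from $0$.
Hence $f'\in\mathcal F$, and differentiating \eqref{stein} gives
$L_{r+1}f'=h'+f-\theta f'$.

If the assertion holds for some $k<n$, then $h_k$ is bounded and Lipschitz. The
same argument, applied to $L_{r+k}f^{(k)}=h_k$, gives the assertion for $k+1$.
Lemma \ref{unique} shows that $h_n$ is centred. \hfill$\square$

\medskip

\noindent\emph{Proof of Theorem \ref{main}(iii).} Put $v=f^{(n-1)}$ and
\[
\ell=v-\theta v',\qquad g=v-2\theta v'-v''.
\]
These functions are bounded, by (ii). Any bounded Lipschitz function $P$
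satisfies $\|P\|\le\|P-cP'\|$ for every real $c$, because
$P(x)=\int_0^\infty e^{-t}(P-cP')(x+ct)\dd t$. The functions
$P_\pm=v-(\theta\pm\rho)v'$ satisfy $P_\pm-(\theta\mp\rho)P_\pm'=g$, so
$\|v\|\le\|P_\pm\|\le\|g\|$. Since $\ell=(P_++P_-)/2$, we also have
$\|\ell\|\le\|g\|$.

Now $L_{r+n}v'=-xg'+(r+n)(\ell-g)$, so \eqref{iter} becomes
\[
xg'+(r+n)g=r\ell-h^{(n)}.
\]
By \eqref{euler}, $(r+n)\|g\|\le r\|g\|+\|h^{(n)}\|$, that is,
\begin{equation}\label{gbound}
\|g\|\le\|h^{(n)}\|/n.
\end{equation}
This proves the first bound, and shows that
$\|h_n\|=\|h^{(n)}+n\ell\|\le2\|h^{(n)}\|$. The other two bounds follow on
applying (i), with $r+n$ in place of $r$, to \eqref{iter}. \hfill$\square$

\subsubsection{Optimality}

We return to general $\sigma$. Let $n\ge1$ and
$h(x)=\varepsilon^n\cos(x/\varepsilon-n\pi/2)$, so that
$\|h^{(n)}\|=h^{(n)}(0)=1$ and $\|\tilde h^{(n-1)}\|\le2\varepsilon$. By Theorem
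\ref{main}, $\|f^{(n-1)}\|$ and $\|f^{(n)}\|$ tend to $0$ with $\varepsilon$.
Evaluating \eqref{iter} at $x=0$ then gives $\sigma^2(r+n)f^{(n+1)}(0)\to1$. So
the last constant in (iii) is within a factor $4(1+\gamma)<8$ of the best
possible, for all parameter values. When $\theta=0$, the bound on $\|f\|$ in (i)
is attained at $x=0$ by $h=\operatorname{sgn}$.

\appendix

\section{Supplementary calculations}

\subsection{Comparison of constants}

We prove \eqref{compare}. Let $r\ge2$. Clearly $B(r)\ge c_r$. The function
$rc_r=2\sqrt\pi\,\Gamma(\frac r2+1)/\Gamma(\frac{r+1}2)$ is increasing, by the
log-convexity of $\Gamma$, and equals $4$ at $r=2$. Since
$1+\theta^2/\sigma^2=(1-\gamma^2)^{-1}\ge1+\gamma^2$, we get
\[
rB(r)\ge2+4(1+\gamma^2)\ge4(1+\gamma).
\]
For $r<2$, we use that $\Gamma>\frac12$ on $(0,\infty)$. This gives
$c_r\le2\sqrt\pi\,\Gamma(\frac r2)\le B(r)$ and
$rB(r)\ge2+12\Gamma(\frac r2+1)\ge8$.

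\subsection{The Bessel function form of the solution}

For completeness, we check directly that \eqref{sol} agrees with the formula
displayed in \cite{dgv}. Take $\sigma=1$, $h=\tilde h$ and $x>0$; the case $x<0$
follows by reflection. In our notation, that formula is
\[
f_1(x)=-u(x)\int_0^xm\iota h-\iota(x)\int_x^\infty ph.
\]
Here $\iota$ is the multiple of $e^{-\theta x}x^{-\nu}I_\nu(\rho x)$,
$\nu=(r-1)/2$, normalised by the Wronskian relation $xp\iota'+w\iota=1$. As
$\iota$ is smooth up to $0$, we have $\iota(0)=1/w(0)$, and the first term of
$f_1$ is $O(xp(x))$ as $x\to0$. So $f_1(0+)=\varphi(0)=f(0)$. Both $f$ and $f_1$
solve $xpy'+wy=w\varphi$, so they differ by a multiple of $u$. This multiple is
zero, because $u(0+)>0$.

\subsection{Misprints}

We have read the statements of \cite{dgv} with the following corrections.

\begin{enumerate}
\item In the variance-gamma operator, the coefficient of $f$ is $r\theta-x$, as
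in \cite{gaunt14,gaunt22}. The sign of $\theta$ in the differentiated equation
is as in \eqref{iter}.
\item The bound for general $\theta$ and general $n$ is a bound on $f^{(n+1)}$,
as in Lemma 2.5 of \cite{dgv}, from which it is derived.
\item In the sums for $\theta=0$, each factor of the Pochhammer symbol is
printed larger by $2$ than in \eqref{sym}. The argument of \cite{dgv} yields the
factors in \eqref{sym}, and the printed form is false. For $n=0$ and $r<2$, it
contradicts the identity $\sigma^2rf'(0)=\tilde h(0)$, which holds for Lipschitz
$h$.
\item In the even case of Lemma 2.4(ii) of \cite{dgv}, the sum starts at $j=0$.
\end{enumerate}

\end{document}
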